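\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
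\newcommand{\eps}{\varepsilon}
\newcommand{\news}{\mathrm{new}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}

\title[Counting the fields of new points]{Counting the fields of new points on covers of elliptic curves and on other curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C/\Q$ be a curve of genus $g\geq2$. Mocanu and \c Turca\c s bounded by $O(X^{1/2})$ or $O(X/(\log X)^{\alpha})$ the number of absolute discriminants up to $X$ of primitive degree $n$ fields over which $C$ has a new point. They assume that $C$ is a degree $n$ cover of an elliptic curve, that $g>n^2+1$, and a Galois condition on the branch points.

We determine the true order of growth. Using Vojta's height inequality, for which a proof was recently released by OpenAI, we obtain a dichotomy for every $C$ with infinitely many primitive points of degree $n$. Either one of these points moves in a pencil, and the count exceeds a power of $X$, or the number of fields is asymptotic to $c(\log X)^{\rho/2}$, where $\rho$ is a Mordell--Weil rank, and the number of discriminants has the same order. A degree $n$ cover of an elliptic curve is of the second kind when $g>n^2-n+1$, and this range is sharp.

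By a separate argument, which does not use Vojta's inequality, we remove the Galois condition from the theorem of Mocanu and \c Turca\c s and save a factor $\exp(c\log X/\log\log X)$ in both of their bounds. A zero-free half-plane for Hecke $L$-functions turns this into a power saving.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nice (smooth, projective and geometrically integral) curve $C/\Q$ of genus $g\geq2$, and an integer $n\geq2$. A single number field carries only finitely many points of $C$, by Faltings' Theorem \cite{Fal83}. If $C$ has infinitely many points of degree $n$, then infinitely many fields are needed to accommodate them, and we ask how quickly these fields accumulate. For a number field $L$, put
\[
C(L)_{\news}=\{P\in C(L):\Q(P)=L\}.
\]
We call $L$ \emph{primitive} if its only subfields are $\Q$ and $L$, and a closed point \emph{primitive} if its residue field is. Counting fields up to isomorphism, we write
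\begin{align*}
\cF_{C,n}(X)&=\{L \text{ primitive}: [L:\Q]=n,\ C(L)_{\news}\neq\varnothing,\ |\Delta_L|\leq X\},\\
\cD_{C,n}(X)&=\{|\Delta_L|:L\in\cF_{C,n}(X)\}.
\end{align*}
Interest in these sets comes from the following prediction.

\begin{conjecture}[Khawaja--Siksek {\cite[Conjecture~3]{KS}}]\label{conj}
Among the degree $n$ number fields ordered by absolute discriminant, those with $C(L)_{\news}\neq\varnothing$ have density $0$.
\end{conjecture}

Khawaja and Siksek \cite[Theorem~9]{KS} bounded $\#\cD_{C,n}(X)$ for certain degree $n$ covers of $\PP^1$. Mocanu and \c Turca\c s treated a degree $n$ cover $\psi:C\to E$ of an elliptic curve. They attach to it the discriminant divisor
\[
D_\psi=\sum_{b\in E(\Qbar)}m_b[b],\qquad m_b=\sum_{\psi(P)=b}(e_P-1),
\]
where $e_P$ is the ramification index, and the set $B_\psi$ of points with $m_b$ odd.

\begin{theorem}[Mocanu--\c Turca\c s {\cite[Theorem~1.3]{MT}}]\label{thm:MT}
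Let $g>n^2+1$. If $B_\psi$ is empty, then $\#\cD_{C,n}(X)\ll X^{1/2}$. If $B_\psi$ is nonempty and some element of $\Gal(\Qbar/\Q)$ fixes none of its points, then $\#\cD_{C,n}(X)\ll X/(\log X)^{\alpha}$ for some $\alpha\in(0,1)$.
\end{theorem}

Barcau and \c Turca\c s \cite{BT} have since proved Conjecture~\ref{conj} for $n=2$ and every curve, with the bound $O(X/(\log X)^\delta)$. For covers of $\PP^1$, Khawaja and Siksek \cite[Theorem~5]{KS2} obtained a power saving from the $abc$ conjecture, by way of a height bound of Granville \cite{Gra}. All of these results are upper bounds.

Our asymptotic formulae use the following inequality, conjectured by Vojta \cite{Voj}. It is the case of empty boundary in \cite[Theorem~A]{OAI}, and we state it as in \cite[Theorem~V$_0$]{ZZ}. Heights are absolute and logarithmic.

\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Let $W$ be a smooth projective geometrically integral variety over a number field $k$, let $H$ be an ample divisor, and let $d\geq1$ and $\eps>0$. Outside a proper closed subset of $W$, every algebraic point $P$ with $[k(P):k]\leq d$ satisfies
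\[
h_{K_W}(P)\leq\frac{\log|\Delta_{k(P)}|}{[k(P):\Q]}+\eps h_H(P)+O(1).
\]
\end{theorem}

The preprint \cite{OAI} is very recent, and we use it as a black box. A reader who prefers to regard Theorem~\ref{thm:vojta} as a conjecture should read Theorem~\ref{thm:main}(1), Theorem~\ref{thm:cover}(2)--(3) and Corollary~\ref{cor:X0} as conditional on it. The other results of this introduction do not depend on it.

\subsection{Our results}
A closed point $x$ of $C$ is \emph{rigid} if $h^0(C,\OO(x))=1$; such points are called $\PP^1$-isolated in \cite{BELOV}. Otherwise $x$ is a fibre of a morphism $C\to\PP^1$.

By a \emph{coset} in an abelian variety over $\Q$, or in a torsor under one, we mean the translate of an abelian subvariety by a rational point. Its \emph{rank} is the Mordell--Weil rank of that subvariety. Faltings \cite{Fal94} proved that the irreducible components of the Zariski closure of any set of rational points are cosets.

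\begin{theorem}\label{thm:main}
Let $C/\Q$ be a nice curve of genus at least $2$ with infinitely many primitive points of degree $n$.
\begin{enumerate}
\item Suppose that all these points are rigid. Let $\rho\geq1$ be the largest rank of a component of their Zariski closure in $\Pic^n_C$. Then, for some $c>0$,
\[
\#\cF_{C,n}(X)\sim c\,(\log X)^{\rho/2}
\qquad\text{and}\qquad
\#\cD_{C,n}(X)\asymp(\log X)^{\rho/2}.
\]
\item Otherwise $\#\cD_{C,n}(X)\gg X^{\delta}$ for some $\delta>0$ and all large $X$.
\end{enumerate}
\end{theorem}

Part (1) also holds for the rigid points with any prescribed Galois groups, primitive or not (Theorem~\ref{thm:rigid}).

For covers of elliptic curves we can say which case occurs and describe the constant. Let $r$ be the rank of $E(\Q)$. Normalise the canonical height by $\hat h(R)=\frac12h(x(R))+O(1)$, and define $c_E>0$ by N\'eron's formula
\[
\#\{R\in E(\Q):\hat h(R)\leq H\}\sim c_EH^{r/2}.
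\]
Let $\Gamma_\psi$ be the finite group of those maps $R\mapsto\pm R+T$, with $T\in E(\Q)$, that preserve $D_\psi$. We call $\psi$ \emph{balanced} if the multisets of ramification indices above $b$ and $\sigma b$ agree for all $b\in E(\Qbar)$ and $\sigma\in\Gamma_\psi$. This is automatic if $\Gamma_\psi$ is trivial. It is also automatic if $n\leq3$, or $\psi$ is simply branched, or $\psi$ is geometrically Galois, since $m_b$ then determines the indices.

\begin{theorem}\label{thm:cover}
Let $\psi:C\to E$ be a morphism of degree $n\geq2$ from a nice curve of genus $g$ to an elliptic curve over $\Q$. Put
\[
M_\psi(X)=c_E\left(\frac{\log X}{2g-2}\right)^{r/2}.
\]
\begin{enumerate}
\item If $g>n^2-n+1$, then every primitive point of degree $n$ is rigid. For every $n$ and $E$ there is a cover with $g=n^2-n+1$ that falls under Theorem~\ref{thm:main}(2).
\item Let $g>n^2+1$, and suppose that $C$ has infinitely many primitive points of degree $n$. The points of $E(\Q)$ whose fibre is such a point have a density $\theta>0$, and
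\[
\#\cF_{C,n}(X)\sim\kappa M_\psi(X),\qquad
\#\cD_{C,n}(X)\geq\Bigl(\frac{\theta}{\#\Gamma_\psi}-o(1)\Bigr)M_\psi(X)
\]
for a rational number $\kappa\in[\theta/\#\Gamma_\psi,\theta]$. If $\psi$ is balanced, then $\#\cD_{C,n}(X)\sim\kappa'M_\psi(X)$ for some $\kappa'>0$.
\item Let $g>n^2+1$, let $n$ be prime and let $r\geq1$. Then (2) applies with $\theta=1$. If moreover $\Gamma_\psi$ is trivial, then
\[
\#\cD_{C,n}(X)\sim\#\cF_{C,n}(X)\sim M_\psi(X).
\]
\end{enumerate}
\end{theorem}

There are $\gg X^{1/2}$ fields of degree $n$ with Galois group $S_n$ and absolute discriminant at most $X$ \cite{EV}. So the density statement of \cite[Theorem~1.4]{MT}, proved there for $n\leq5$, extends to primitive fields of every degree in the range $g>n^2-n+1$.

The upper bound in Theorem~\ref{thm:main}(1) follows at once from Theorem~\ref{thm:vojta} on $C$, in the manner of \cite{Gra,KS2}. The asymptotic formula needs two further steps. We show that on each coset the logarithm of the discriminant is asymptotic to a positive definite quadratic form (Proposition~\ref{prop:growth}). We then show that, outside a negligible set, two points share a field only when one of finitely many isogeny correspondences relates them.

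Our last theorem improves Theorem~\ref{thm:MT} by a different method. For $R\in E(\Q)$ off the branch locus, let $\Delta_R$ be the discriminant of the \'etale $\Q$-algebra of the fibre, and let $N_\psi(X)$ count the $R$ with $|\Delta_R|\leq X$. Write $e^{(\ell)}$ for the prime-to-$\ell$ part of $e$, and put
\[
a=\max_{b\in E(\Qbar),\ \ell\text{ prime}}\ \sum_{\psi(P)=b}\bigl(e_P-e_P^{(\ell)}\bigr).
\]

\begin{theorem}\label{thm:classical}
Let $\psi:C\to E$ be a morphism of degree $n$ from a nice curve of genus $g\geq2$ to an elliptic curve over $\Q$. Then $a\geq1$, and $a\geq2$ if $B_\psi=\varnothing$.
\begin{enumerate}
\item There is $c>0$ such that, for $X\geq16$,
\[
N_\psi(X)\ll X^{1/a}\exp\Bigl(-c\,\frac{\log X}{\log\log X}\Bigr).
\]
\item Let $\frac12\leq\beta<1$, and suppose that no finite order Hecke $L$-function of a number field vanishes in $\re s>\beta$. Then $N_\psi(X)\ll_\eps X^{\beta/a+\eps}$.
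\end{enumerate}
If $g>n^2+1$, the same bounds hold for $\#\cF_{C,n}(X)$ and $\#\cD_{C,n}(X)$.
\end{theorem}

Part (1) relies on no recent preprint. An admissible $\beta<1$ for part (2) is supplied by Liu \cite[Theorem~17.1]{Liu}, extending \cite{OAIq}. Barcau and \c Turca\c s \cite{BT} combine Faltings' Theorem with residue symbols after pulling back by a fixed multiplication on $E$. We divide points by an integer $m$ that grows with $X$, and show that their denominators occupy boundedly many classes in a ray class group of order at least $2^{m^2/3}$.

Finally, we sharpen \cite[Corollary~1.6]{MT}.

\begin{corollary}\label{cor:X0}
For $N\in\{43,53,61,65,79,83,89,101,131\}$ there is $c_N>0$ such that
\[
\#\{L\text{ quadratic}:|\Delta_L|\leq X,\ X_0(N)(L)_{\news}\neq\varnothing\}\sim c_N\sqrt{\log X}.
\]
\end{corollary}

\subsection{Organisation of the paper}
Section~\ref{sec:disc} sets up discriminant divisors over a base of any dimension. Theorem~\ref{thm:main} is proved in Section~\ref{sec:growth}, and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. Section~\ref{sec:division} proves Theorem~\ref{thm:classical} and can be read directly after Section~\ref{sec:disc}. The modular curves are treated in Section~\ref{sec:modular}.

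\section{Discriminants of finite covers}\label{sec:disc}

\subsection{The discriminant divisor}
Let $A/\Q$ be a smooth projective geometrically integral variety. A \emph{cover} of $A$ of degree $n$ will mean a finite \'etale morphism $Y\to V$ of degree $n$, where $V\subseteq A$ is dense and open. The orderings of its fibres form an $S_n$-torsor $\widetilde V\to V$, with projections $t_1,\dots,t_n:\widetilde V\to Y$. For $x\in V(\Q)$, we write $L_x$ for the \'etale algebra of the fibre and $\Delta_x$ for the discriminant of its maximal order.

\begin{definition}
For a prime divisor $B$ of $A$, let $\tau_B\in S_n$ generate an inertia group at $B$, and let $m_B$ be $n$ minus the number of cycles of $\tau_B$. The \emph{discriminant divisor} of the cover is $D_Y=\sum_Bm_BB$.
\end{definition}

The formation of $D_Y$ commutes with pullback by smooth surjective morphisms, because normalisation does. For $\psi:C\to E$ we recover $D_\psi$, which has degree $2g-2$ by the Riemann--Hurwitz formula.

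In what follows $S$ is a finite set of primes, enlarged when necessary but never in terms of $x$. Spread $A$ and a closed subscheme $\Sigma$ out over $\Z[1/S]$. For $x\in(A\setminus\Sigma)(\Q)$ and $p\notin S$, let $i_p(x,\Sigma)$ be the valuation at $p$ of the pullback of the ideal of $\Sigma$ along the section $x$. For $S$ large, this is additive in effective divisors and compatible with pullback, and it takes intersections to minima.

\begin{lemma}\label{lem:order}
There is a closed subset $\Sigma\subset A$ of codimension at least $2$ such that $v_p(\Delta_x)\leq i_p(x,D_Y)$ whenever $x\in(V\setminus\Sigma)(\Q)$, $p\notin S$ and $i_p(x,\Sigma)=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section~3]{MT}. The normalisation of $A$ in $Y$ is finite and flat outside a closed subset $\Sigma$ of codimension at least $2$. There the determinant of its trace form has divisor $D_Y$, by the tame discriminant formula. Both facts spread out over $\Z[1/S]$. If $i_p(x,\Sigma)=0$, then pulling back along $x$ gives a $\Z_p$-order in $L_x\otimes\Q_p$ whose discriminant has valuation $i_p(x,D_Y)$. The discriminant of the maximal order divides it.
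\end{proof}

\subsection{Covers of curves}
Over a curve there is an exact formula, going back to Beckmann \cite{Bec}. For a closed branch point $b$, let $\mathbf e(b)$ be the multiset of ramification indices above any one geometric point of $b$.

\begin{lemma}\label{lem:tame}
Let $C\to A$ be a finite morphism of nice curves over $\Q$. For $S$ large, $p\notin S$ and $x\in A(\Q)$ off the branch locus, $x$ meets at most one geometric branch point modulo a given place of $\Qbar$ above $p$, and
\[
v_p(\Delta_x)=\sum_b\sum_{e\in\mathbf e(b)}\bigl(e-\gcd(e,i_p(x,b))\bigr).
\]
\end{lemma}

\begin{proof}
Choose $S$ to contain the primes up to the degree, and so that the morphism extends to a finite flat morphism of smooth proper models whose reduced branch divisor is \'etale over $\Z[1/S]$ (see \cite[Lemma~3.1]{MT}). This gives the first claim. If $x$ misses the branch divisor at $p$, both sides of the formula vanish.

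Suppose that $x$ meets $b$, and let $t$ be a local equation for $b$. By Abhyankar's Lemma, the cover is the disjoint union of the covers $y^e=t$, for $e\in\mathbf e(b)$, over the strict henselisation at the point of intersection. So
\[
L_x\otimes\Q_p^{\mathrm{nr}}\simeq\prod_{e\in\mathbf e(b)}\Q_p^{\mathrm{nr}}[y]/(y^e-t(x)),\qquad v_p(t(x))=i_p(x,b).
\]
The factor indexed by $e$ is a product of $\gcd(e,i_p(x,b))$ tamely ramified fields, and the formula follows.
\end{proof}

We also need a result of Song and Tucker \cite[Proposition~2.3]{ST}, used in the same way in \cite{MT}. If $\psi:C\to E$ has degree $n$ and $g>n^2+1$, then only finitely many points $P$ of degree $n$ satisfy $\Q(\psi(P))=\Q(P)$. A primitive point that fails this equality has $\psi(P)\in E(\Q)$, which gives the following.

\begin{lemma}\label{lem:ST}
If $g>n^2+1$, then all but finitely many primitive points of degree $n$ on $C$ are fibres of $\psi$ above $E(\Q)$.\qed
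\end{lemma}

\subsection{Families of rigid points}
Let $U$ be the open subset of the symmetric power $C^{(n)}$ consisting of reduced divisors with $h^0=1$. The Abel--Jacobi map identifies $U$ with an open subset of its image $W_n\subseteq\Pic^n_C$. The universal divisor is finite \'etale of degree $n$ over $U$, and its fibre above a rigid closed point $x$ is $x$ itself.

Let $A\subseteq W_n$ be a coset that meets $U$. Restricting the universal divisor to $V=A\cap U$ gives a cover of $A$ with $\widetilde V\subseteq C^n$. We denote its discriminant divisor by $D_A$. We regard cosets as abelian varieties by choosing a rational origin.

\begin{lemma}\label{lem:ample}
If $\dim A\geq1$, then $D_A$ is ample.
\end{lemma}

\begin{proof}
Work over $\Qbar$. If the effective divisor $D_A$ is not ample, it is invariant under a nonzero abelian subvariety $H$. For $x\in V$, the translate $x+H$ then misses $D_A$. By purity of the branch locus, the normalisation of $A$ in $\widetilde V$ is \'etale over $A\setminus D_A$. Hence a component of the preimage of $x+H$ is an abelian variety of positive dimension. A dense open subset of it embeds in $\widetilde V\subseteq C^n$. This is impossible, as every rational map from an abelian variety to a curve of genus at least $2$ is constant.
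\end{proof}

\section{Specialisation and discriminant growth}\label{sec:growth}

\subsection{Heights and periodic sets}
Let $A/\Q$ be an abelian variety of positive dimension with $A(\Q)$ Zariski dense. Let $h$ be the N\'eron--Tate height of a symmetric ample class. For a divisor $D$, let $q_D$ be the quadratic part of its canonical height, so that $h_D=q_D+O(1+h^{1/2})$. The form $q_D$ on $A(\Q)\otimes\R$ is positive definite if $D$ is ample. It is nonzero and positive semidefinite if $D$ is nonzero and effective, since $D$ is then pulled back from an ample divisor on a nonzero quotient of $A$.

For a closed subscheme $\Sigma$, let $h_\Sigma$ be the height of \cite{Sil87}. For $x\in(A\setminus\Sigma)(\Q)$ it satisfies
\begin{equation}\label{eq:counting}
\sum_{p\notin S}i_p(x,\Sigma)\log p\leq h_\Sigma(x)+O(1).
\end{equation}

A subset of $A(\Q)$ is \emph{sparse} if it is not Zariski dense. By \cite{Fal94}, a sparse set lies in finitely many cosets of smaller rank. If $A$ has rank $r$, a sparse set therefore has $O(H^{(r-1)/2})$ points with $h\leq H$. A set or function on $A(\Q)$ is \emph{periodic} if it is invariant under a subgroup of finite index. It is \emph{almost periodic} if it agrees with a periodic one outside a sparse set.

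For a function $f$ on a subset of $A(\Q)$, we write $f=o(h)$ if the set where $|f|>\eps h$ is sparse for every $\eps>0$. Such estimates can be added, and pulled back along surjective morphisms of abelian varieties. They absorb errors $O(1+h^{1/2})$, so the choice of origin does not affect them.

The next lemma collects two known consequences of Vojta's inequality. The first is due to Silverman \cite{Sil05}. The second is the standard application of the Bombieri--Lang conjecture to ramified covers; compare \cite{Zan}. Note that in Theorem~\ref{thm:vojta} we may take $H$ to be big, after enlarging the exceptional set. The theorem also applies to an integral smooth projective $\Q$-scheme, viewed over its field of constants.

\begin{lemma}\label{lem:vojta}
\leavevmode
\begin{enumerate}
\item If $\Sigma\subset A$ has codimension at least $2$, then $h_\Sigma=o(h)$.
\item Let $T\to V$ be a cover of $A$. Then the image of $T(\Q)$ in $A(\Q)$ is almost periodic. If it is Zariski dense, some component of $T$ extends to a finite \'etale cover of $A$.
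\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a birational morphism $W\to A$, with $W$ smooth and projective, under which $\Sigma$ pulls back to an effective divisor $F$. As $K_A=0$, the ramification divisor represents $K_W$. Every component of $F$ is contracted and so occurs in it. Thus $F\leq mK_W$ for some $m$, and $h_\Sigma\leq mh_{K_W}+O(1)$ on a dense open set. Now apply Theorem~\ref{thm:vojta} with $d=1$.

(2) Components of $T$ whose rational points are not dense contribute a sparse set. Let $T'$ be the normalisation of $A$ in any other component; it is geometrically integral. By Kawamata \cite[Theorem~13]{Kaw}, a finite \'etale cover of $T'_{\Qbar}$ is the product of an abelian variety and a variety $W$ of general type. By the Chevalley--Weil Theorem, the points of $W$ over some number field are Zariski dense. Theorem~\ref{thm:vojta}, applied to a resolution of $W$, and Northcott's Theorem force $W$ to be a point.

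A finite surjective morphism of abelian varieties in characteristic $0$ is \'etale, so $T'\to A$ is \'etale. It is therefore the translate of an isogeny, and the image of $T'(\Q)$ is a coset of a subgroup of finite index.
\end{proof}

\subsection{The size of a fibre discriminant}

\begin{proposition}\label{prop:growth}
Let $Y\to V$ be a cover of $A$ of degree $n$, with discriminant divisor $D$. On the set of $x\in V(\Q)$ for which $L_x$ is a field,
\begin{gather}
\sum_{p\notin S}\max\{0,\,v_p(\Delta_x)-i_p(x,D)\}\log p=o(h),\label{eq:excess}\\
\log|\Delta_x|=q_D(x)+o(h).\label{eq:growth}
\end{gather}
\end{proposition}

\begin{proof}
The valuations $v_p(\Delta_x)$ are bounded in terms of $n$. By Lemma~\ref{lem:order} and \eqref{eq:counting}, the sum in \eqref{eq:excess} is $O(1+|h_\Sigma(x)|)$, which is $o(h)$ by Lemma~\ref{lem:vojta}(1). Applying \eqref{eq:counting} to $D$ now gives $\log|\Delta_x|\leq q_D(x)+o(h)$.

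For the reverse inequality we may assume that $Y$ is irreducible, as otherwise no $L_x$ is a field. Choose smooth projective compactifications $W$ of $Y$ and $\widetilde W$ of $\widetilde V$ so that we have morphisms $f:W\to A$ and $t_i:\widetilde W\to W$. Put $\tilde f=f\circ t_1$. The ramification divisor $\mathcal R$ of $f$ represents $K_W$. Consider
\[
F=\sum_{i=1}^nt_i^*\mathcal R-\tilde f^*D.
\]

Let $\widetilde B$ be a prime divisor of $\widetilde W$ that maps onto a divisor $B$ of $A$. Let its inertia group be generated by $\tau$, of order $e$, and let $e_i$ be the length of the cycle of $\tau$ containing $i$. The divisor $t_i(\widetilde B)$ has ramification index $e_i$ over $B$. Hence the coefficient of $\widetilde B$ in $F$ is
\[
\sum_{i=1}^n\frac e{e_i}(e_i-1)-em_B=e\Bigl(n-\sum_{i=1}^n\frac1{e_i}-m_B\Bigr)=0.
\]
So $F$ is supported above a closed set $\Sigma'$ of codimension at least $2$. For $\widetilde P$ above $x\notin\Sigma'$, each component $F_j$ of $F$ satisfies
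\[
-O(1)\leq h_{F_j}(\widetilde P)\leq h_{\Sigma'}(x)+O(1).
\]
Thus $h_F(\widetilde P)=o(h)$, by Lemma~\ref{lem:vojta}(1).

The points $t_i(\widetilde P)$ are the conjugates of a single point $P$ with $\Q(P)\simeq L_x$. It follows that
\[
n\,h_{K_W}(P)=q_D(x)+o(h).
\]
Theorem~\ref{thm:vojta} bounds the left side by $\log|\Delta_x|+\eps h(x)+O(1)$ outside a proper closed subset of $W$. The image of that subset in $A$ is again a proper closed subset, and \eqref{eq:growth} follows.
\end{proof}

\subsection{Coincidences of fields and of discriminants}
Fix a set of transitive subgroups of $S_n$ that is stable under conjugation. Let $\Omega\subseteq U(\Q)$ be the set of rigid closed points of degree $n$ whose Galois group belongs to it. Theorem~\ref{thm:vojta} on $C$ bounds the height of a point of degree $n$ by $O(1+\log|\Delta_{\Q(P)}|)$. Using the morphism $C^n\to\Pic^n_C$, we find that on any coset
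\begin{equation}\label{eq:height}
h(x)\ll1+\log|\Delta_x|\qquad(x\in\Omega),
\end{equation}
with no exceptional set. In particular
\[
\mu(x)=\#\{x'\in\Omega:L_{x'}\simeq L_x\}
\]
is finite. Put $w(x)=1/\mu(x)$ for $x\in\Omega$, and $w(x)=0$ otherwise.

\begin{proposition}\label{prop:fields}
Let $A$ be a component of positive dimension of the Zariski closure of $\Omega$. Then the set $\Omega\cap A$ and the function $w$ are almost periodic on $A(\Q)$.
\end{proposition}

\begin{proof}
The Galois group of $L_x$ lies in a conjugate of $H\leq S_n$ exactly when $x$ lifts to a rational point of $\widetilde V/H$. So $\Omega\cap A$ is a Boolean combination of sets to which Lemma~\ref{lem:vojta}(2) applies. This proves the first claim.

Let $\mathcal I=\{(x,x')\in\Omega^2:L_x\simeq L_{x'}\}$. The components of its closure in $\Pic^n_C\times\Pic^n_C$ are cosets. The first projection of each is irreducible and lies in the closure of $\Omega$, so it either equals $A$ or meets $A$ in a proper closed subset.

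Let $Z$ be a component with $\pr_1(Z)=A$, and put $A'=\pr_2(Z)$. This coset meets $U$, and it has positive dimension because $\mu$ is finite. Pull the covers of $A$ and $A'$ back to $Z$, and let $T$ be the scheme of isomorphisms between them. It is a cover of $Z$. The set $\mathcal I\cap Z$ is the intersection of $\pr_1^{-1}(\Omega)$ with the image of $T(\Q)$, so it is almost periodic.

As $\mathcal I\cap Z$ is dense in $Z$, Lemma~\ref{lem:vojta}(2) shows that the two covers become isomorphic over a finite \'etale cover of $Z$. Therefore
\[
\pr_1^*D_A=\pr_2^*D_{A'}.
\]
The sum of these two divisors is ample by Lemma~\ref{lem:ample}, so each is ample. Hence $\pr_1:Z\to A$ is finite, and is the translate of an isogeny. It takes sparse sets to sparse sets, and its linear part takes subgroups of finite index to subgroups of finite index. Thus
\[
\mu_Z(x)=\#\{z\in\mathcal I\cap Z:\pr_1(z)=x\}
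\]
is almost periodic.

All such components $Z$ have dimension $\dim A$, so their pairwise intersections project to proper closed subsets of $A$. Outside a sparse set we therefore have $\mu=\sum_Z\mu_Z$ on $\Omega\cap A$. This proves the claim for $w$.
\end{proof}

Equality of discriminants is not detected by a cover, and we treat it differently. With $A$ as above and $\eta>0$, put
\[
\Omega_\eta=\{x\in\Omega\cap A:q_B(x)\geq\eta h(x)\text{ for every component $B$ of }D_A\}.
\]

\begin{proposition}\label{prop:discs}
Let $Z\subseteq A\times A$ be a coset that projects onto both factors. Suppose that the pairs $(x,x')\in\Omega_\eta^2\cap Z$ with $|\Delta_x|=|\Delta_{x'}|$ are Zariski dense in $Z$. Then $\pr_1^*D_A=\pr_2^*D_A$, and both projections are finite.
\end{proposition}

\begin{proof}
Write $\pr_j^*D_A=D_0+D_j$ for $j=1,2$, where all three divisors are effective and $D_1$, $D_2$ have no common component. Let $z=(x,x')$ range over the given pairs; estimates $o(h)$ now refer to $Z$. We apply \eqref{eq:excess} to $x$ and to $x'$, and then \eqref{eq:counting} and Lemma~\ref{lem:vojta}(1), to obtain
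\[
\log|\Delta_x|\leq\sum_{p\notin S}\bigl(i_p(z,D_0)+i_p(z,D_1\cap D_2)\bigr)\log p+o(h)\leq q_{D_0}(z)+o(h).
\]
By \eqref{eq:growth}, the left side is $q_{D_0}(z)+q_{D_1}(z)+o(h)$. Hence
\begin{equation}\label{eq:small}
q_{D_1}(z)=o(h).
\end{equation}

Suppose that $D_1\neq0$. Then $D_1$ contains a component of $\pr_1^*B$ for some component $B$ of $D_A$. The geometric components of $\pr_1^*B$ are permuted transitively by Galois conjugation together with translations along the fibres of $\pr_1$. Neither operation changes the associated quadratic form on $Z(\Q)$. So for some $c>0$,
\[
q_{D_1}(z)\geq c\,q_B(x)+o(h)\geq c\eta\,h(x)+o(h).
\]
On the other hand, \eqref{eq:growth} and $|\Delta_x|=|\Delta_{x'}|$ give $h(x)\asymp h(x')\asymp h(z)$ outside a sparse set. Since the points $z$ are dense, this contradicts \eqref{eq:small}.

Thus $D_1=0$, and $D_2=0$ by symmetry. Finiteness of the projections follows from Lemma~\ref{lem:ample}, as in the previous proof.
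\end{proof}

\begin{theorem}\label{thm:rigid}
Suppose that $\Omega$ is infinite, and let $\rho$ be the largest rank of a component of its Zariski closure in $\Pic^n_C$. As $x$ ranges over the points of $\Omega$ with $|\Delta_x|\leq X$, the number of distinct fields $L_x$ is asymptotic to $c(\log X)^{\rho/2}$ for some $c>0$. The number of distinct values $|\Delta_x|$ is $\asymp(\log X)^{\rho/2}$.
\end{theorem}

\begin{proof}
The number of fields is the sum of $w(x)$ over these points. By \eqref{eq:height}, components of rank less than $\rho$ contribute $O((\log X)^{(\rho-1)/2})$. So does any fixed sparse subset of a component, including its intersections with the other components.

Let $A$ be a component of rank $\rho$. By Proposition~\ref{prop:fields}, $w$ agrees outside a sparse set with a periodic function on $A(\Q)$ taking nonnegative rational values. Its mean $\kappa_A$ is rational, and is positive because $\Omega\cap A$ is dense. The form $q_{D_A}$ is positive definite by Lemma~\ref{lem:ample}. For each $\eps>0$, Proposition~\ref{prop:growth} gives
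\[
(1-\eps)q_{D_A}(x)\leq\log|\Delta_x|\leq(1+\eps)q_{D_A}(x)
\]
on $\Omega\cap A$ outside a sparse set. Count lattice points in ellipsoids and let $\eps\to0$. The number of fields is then asymptotic to
\begin{equation}\label{eq:constant}
\sum_{A\text{ of rank }\rho}\kappa_A\,\#\{x\in A(\Q):q_{D_A}(x)\leq\log X\}\sim c(\log X)^{\rho/2}.
\end{equation}

It remains to bound the number of discriminants from below. Fix a component $A$ of rank $\rho$. The forms $q_B$ are nonzero and semidefinite, so for small $\eta$ the inequalities $q_B>\eta h$ define a nonempty open cone in $A(\Q)\otimes\R$. Since $\Omega\cap A$ is dense and almost periodic, $\Omega_\eta$ has $\gg(\log X)^{\rho/2}$ points with $|\Delta_x|\leq X$. This remains true after removing any sparse set.

Consider the components of the closure of
\[
\{(x,x')\in\Omega_\eta^2:|\Delta_x|=|\Delta_{x'}|\}.
\]
Remove from $\Omega_\eta$ each projection of a component that is not all of $A$. Any remaining pair lies on a component to which Proposition~\ref{prop:discs} applies. Hence $x\mapsto|\Delta_x|$ has fibres of bounded size on what is left of $\Omega_\eta$, and the lower bound follows.
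\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (1) is Theorem~\ref{thm:rigid} for the set of primitive subgroups of $S_n$.

For part (2), let $x$ be a primitive point of degree $n$ that is not rigid. There is $f:C\to\PP^1$ of degree $n$ with $f^*\infty=x$. The Galois group $G$ of the generic fibre contains that of $x$, so it is primitive. By Schinzel's form of Hilbert's Irreducibility Theorem \cite{Sch}, the fibres above all integers $t$ in some progression $t_0+M\Z$ have Galois group $G$.

Let $\phi\in\Z[t]$ be irreducible and vanish at a branch point of $f$. By Chebotar\"ev's Theorem, $\phi$ has a simple root modulo $\gg T/\log T$ primes $p\in[T,2T]$. For each of them, with $T$ large, there is an integer $t=O(T)$ in the progression with $v_p(\phi(t))=1$. Lemma~\ref{lem:tame} gives $p\mid\Delta_t$. Also $|\Delta_t|\leq T^{O(1)}$, so each value $|\Delta_t|$ arises from $O(1)$ of these primes. We obtain $\gg T/\log T$ discriminants of size at most $T^{O(1)}$, as required.\qed

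\section{Covers of elliptic curves}\label{sec:cover}

\subsection{The genus threshold}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(1)]
Suppose that a primitive point $x$ of degree $n$ is not rigid, and choose $f:C\to\PP^1$ with $f^*\infty=x$. Let $C'$ be the nice curve whose function field is generated by $f$ and $\psi^*\Q(E)$. Then $f$ factors through a morphism $f':C'\to\PP^1$. The divisor $f'^*\infty$ is a closed point whose residue field lies in $L_x$, so $\deg f'$ is $1$ or $n$.

The first case is impossible, because $\PP^1$ does not dominate $E$. Thus $C'=C$, and the Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{Sti} gives $g\leq n+(n-1)^2=n^2-n+1$.

For sharpness, consider the line bundle $\OO_E(nO)\boxtimes\OO_{\PP^1}(n)$ on $E\times\PP^1$. It is ample and base point free, so a general section cuts out a nice curve $C$. Both projections from $C$ have degree $n$, and adjunction gives $2g-2=2n^2-2n$.

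Restriction of sections to $E\times\{\infty\}$ is onto $H^0(E,\OO(nO))$. The generic divisor in $|nO|$ has Galois group $S_n$, because the ordered $n$-tuples with sum $O$ form the irreducible variety $E^{n-1}$. By Hilbert's Irreducibility Theorem, we can choose $C$ over $\Q$ so that its fibre above $\infty$ has Galois group $S_n$. This fibre is primitive and is not rigid, and the proof of Theorem~\ref{thm:main}(2) produces infinitely many primitive points from it.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(2)]
Let $\Omega$ be the set of primitive points of degree $n$. They are rigid by part (1), and all but finitely many are fibres of $\psi$ by Lemma~\ref{lem:ST}. In particular $r\geq1$.

The morphism $E\to\Pic^n_C$, $R\mapsto[\psi^*R]$, is the translate of a homomorphism. It is injective, because a rigid fibre is linearly equivalent to no other fibre. So it identifies $E$ with the only component $A$ of positive dimension of the closure of $\Omega$. Under this identification $D_A=D_\psi$ and $q_{D_A}=(2g-2)\hat h$. Proposition~\ref{prop:fields} gives the density $\theta>0$, and \eqref{eq:constant} gives $\#\cF_{C,n}(X)\sim\kappa M_\psi(X)$ with $\kappa\leq\theta$ rational. In the same way, $(\theta+o(1))M_\psi(X)$ points of $\Omega$ have absolute discriminant at most $X$.

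We next claim that, with finitely many exceptions,
\begin{equation}\label{eq:orbit}
R,R'\in\Omega\cap E,\quad|\Delta_R|=|\Delta_{R'}|\quad\Longrightarrow\quad R'\in\Gamma_\psi R.
\end{equation}
Let $Z$ be a component of positive dimension of the closure of the set of these pairs. By \eqref{eq:height}, it projects onto both factors. Every nonzero effective divisor on $E$ is ample, so $\Omega_\eta=\Omega\cap E$ for small $\eta$. By Proposition~\ref{prop:discs}, $Z$ is a curve and $\pr_1^*D_\psi=\pr_2^*D_\psi$.

The endomorphisms of $E$ over $\Q$ are the integers, so $Z$ is a rational translate of the image of $R\mapsto(uR,vR)$ with $u,v$ coprime. Comparing degrees gives $u^2=v^2=1$. Hence $Z$ is the graph of an element of $\Gamma_\psi$, which proves \eqref{eq:orbit}. The lower bounds for $\#\cD_{C,n}(X)$ and for $\kappa$ follow.

Now let $\psi$ be balanced. For $\sigma\in\Gamma_\psi$ and $p\notin S$ we have $i_p(\sigma R,\sigma b)=i_p(R,b)$, and so $v_p(\Delta_{\sigma R})=v_p(\Delta_R)$ by Lemma~\ref{lem:tame}. For all but finitely many $R\in\Omega\cap E$, the number of points of $\Omega$ with absolute discriminant $|\Delta_R|$ is therefore
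\[
\mu'(R)=\#\{\sigma\in\Gamma_\psi:\sigma R\in\Omega,\ v_p(\Delta_{\sigma R})=v_p(\Delta_R)\text{ for all }p\in S\}.
\]

Fix $\eps>0$. For each $p\in S$, remove from $E(\Q_p)$ a compact open neighbourhood of each branch point. As $E(\Q)$ is infinite, we can choose these so small that the periodic set removed from $E(\Q)$ has density below $\eps$. By Krasner's Lemma and compactness, the functions $R\mapsto v_p(\Delta_{\sigma R})$ are invariant under an open subgroup on the rest of $E(\Q_p)$.

So the function equal to $1/\mu'$ on $\Omega$ and to $0$ elsewhere agrees with a periodic function outside a set of density less than $\eps$. Letting $\eps\to0$, we see that it has a mean $\kappa'$ on $E(\Q)$, ordered by height. Summing it as in the proof of Theorem~\ref{thm:rigid} gives $\#\cD_{C,n}(X)\sim\kappa'M_\psi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(3)]
Fields of prime degree are primitive, so it suffices to show that all but finitely many $L_R$ are fields. If not, then $\widetilde V/H$ has infinitely many rational points for some intransitive $H\leq S_n$. By Lemma~\ref{lem:vojta}(2), $\psi$ becomes disconnected over a connected \'etale cover of $E$.

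The geometric monodromy group over that cover still contains all inertia groups of $\psi$. They generate a nontrivial normal subgroup of a transitive group of prime degree, and such a subgroup is transitive. This is a contradiction, so $\theta=1$. The last assertion follows from part (2).
\end{proof}

\begin{remark}
If $\psi$ is not balanced, we obtain an asymptotic formula for the fields, but we determine the number of discriminants only up to a factor $\#\Gamma_\psi$. Suppose, for example, that $n=4$ and $\sigma$ exchanges branch points of types $(3,1)$ and $(2,2)$. By Lemma~\ref{lem:tame}, the equality $|\Delta_{\sigma R}|=|\Delta_R|$ fails as soon as $R$ meets one of them to order exactly $2$ at a single prime outside $S$. The density of such $R$ is a question of the same kind as the density of squarefree terms in an elliptic divisibility sequence, and we do not settle it.
\end{remark}

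\section{Division fields and denominators}\label{sec:division}

This section does not use Theorem~\ref{thm:vojta}. Let $E$ be an elliptic curve over a number field $k$, given by a Weierstrass equation, and let $\ell$ be a prime.

Fix an odd prime $q$ such that $E[q]$ is an irreducible Galois module and some element of $\Gal(\bar k/k)$ acts as $-1$ on the $q$-adic Tate module. By Serre \cite{Ser72}, any large $q$ will do if $E$ has no complex multiplication, and any large $q$ inert in the CM field will do otherwise. Let $S$ be a finite set of finite places of $k$, containing those above $\ell q$, outside which the equation is integral and has good reduction.

For a nonzero point $Q$ over a finite extension of $k$, and a normalised valuation $v$ not above $S$, put $i_v(Q)=\max\{0,-\frac12v(x(Q))\}$. This is the multiplicity with which $Q$ meets the origin at $v$. For nonzero $P\in E(k)$, put
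\[
\fr(P)=\prod_{\fp\notin S,\ \ell\nmid i_\fp(P)}\fp .
\]
We write $N$ for the absolute norm and $\omega$ for the number of prime factors. Implied constants may depend on $E,k,\ell,q$ and $S$.

\begin{proposition}\label{prop:denom}
The number of nonzero $P\in E(k)$ with $N\fr(P)\leq X$ is $O(X\exp(-c\log X/\log\log X))$ for some $c>0$. Under the hypothesis of Theorem~\ref{thm:classical}(2), it is $O_\eps(X^{\beta+\eps})$.
\end{proposition}

\subsection{Points with a given ideal}

\begin{lemma}\label{lem:mult}
There is $c_0>1$ such that, for every squarefree ideal $\fr$, at most $c_0^{1+\omega(\fr)}$ nonzero points $P\in E(k)$ have $\fr(P)\mid\fr$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the $\ell$-th division polynomial, whose divisor is $[\ell]^*(O)-\ell^2(O)$. Let $C_d$ be the cyclic cover of $E$ given by $du^\ell=\Psi$, and let $J_d$ be its Jacobian. The cover is ramified, so $C_d$ has genus at least $2$. Fix a number field $k'\supseteq k$ over which $J_1[\ell]$ is rational and such that $E(k)\subseteq\ell E(k')$. Let $S'$ consist of the archimedean places of $k'$, the bad places of $J_1$, and the places above $S$ or $\fr$. Then $\#S'\ll1+\omega(\fr)$.

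Write $P=\ell P'$ with $P'\in E(k')$. For $v\notin S'$ we have
\[
v(\Psi(P'))=i_v(P)-\ell^2i_v(P')\equiv0\pmod\ell .
\]
So $P'$ lifts to $C_d(k')$ for some $d$ in the group $H^1(G_{k',S'},\mu_\ell)\subseteq k'^\times/k'^{\times\ell}$, whose dimension is $O(\#S')$. Here $G_{k',S'}$ is the Galois group of the maximal extension unramified outside $S'$.

For such $d$, the variety $J_d$ has good reduction outside $S'$. Galois acts on $J_d[\ell]$ through the $\ell$-group $\Gal(k'(d^{1/\ell})/k')$, so $J_d[\ell]$ is a successive extension of copies of $\mu_\ell$. By $\ell$-descent, $J_d(k')$ has rank $O(\#S')$. Dimitrov, Gao and Habegger \cite[Theorem~1.1]{DGH} bound $\#C_d(k')$ by $c^{1+\operatorname{rank}J_d(k')}$, where $c$ depends only on the genus and on $[k':\Q]$. Summing over $d$ proves the lemma.
\end{proof}

\subsection{Division fields}
Let $m$ be a large power of $q$, and let $P_0\in E(k)\setminus qE(k)$. Choose $Q_0$ with $mQ_0=P_0$, and put $F=k(Q_0)$. Every $P\in P_0+mE(k)$ equals $mQ$ for some $Q\in Q_0+E(k)$, and $k(Q)=F$. All estimates below are uniform in $m$ and $P_0$. A subscript $S$ on a zeta function or $L$-function means that the Euler factors above $S$ are omitted.

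\begin{lemma}\label{lem:field}
\leavevmode
\begin{enumerate}
\item We have $[F:k]=m^2$ and $\log|\Delta_F|\ll m^2\log m$. The field $F$ has at least $(m^2-m)/2$ complex places.
\item Let $P=mQ$ as above and $\fp\notin S$. If $i_\fp(P)=0$, then $i_v(Q)=0$ for all $v\mid\fp$. Otherwise exactly one $v\mid\fp$ has $i_v(Q)>0$; it has degree $1$ over $\fp$, and $i_v(Q)=i_\fp(P)$.
\item For $0<\eta\leq1$ we have $\log\zeta_{F,S}(1+\eta)\ll\eta^{-1}m\log m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degree comes from Bashmakov's argument \cite{Bas}. Put $k_m=k(E[m])$. On $\Gal(\bar k/k_m)$, the map $\sigma\mapsto\sigma Q_0-Q_0$ is a homomorphism onto a Galois submodule of $E[m]$. Suppose that this submodule is proper. By the irreducibility of $E[q]$ it lies in $qE[m]$, so $(m/q)Q_0\in E(k_m)$.

The group $\Gal(k_m/k)$ contains the central element $-1$ and $m$ is odd, so $H^1(\Gal(k_m/k),E[m])=0$. It follows that $(m/q)P_0\in mE(k)$. As $E(k)[q]=0$, we get $P_0\in qE(k)$, a contradiction. Hence $[F:k]=m^2$.

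The extension $F/k$ is unramified outside $S$, so the standard bound for the different \cite[\S1]{Ser81} gives the estimate for $\Delta_F$. Above a real place of $k$ there are at most $\#E(\R)[m]=m$ real places of $F$, which gives the last claim.

(2) The kernel of reduction at $\fp$ is a group on which multiplication by $m$ is bijective and preserves the order of contact with the origin. If $P$ lies in it, then so does exactly one point of $[m]^{-1}(P)$, and that point is defined over $k_\fp$. If $P$ does not lie in it, then no point of $[m]^{-1}(P)$ does.

(3) We have
\[
\log\zeta_{F,S}(s)=\sum_{\fp\notin S}\sum_{f\geq1}\frac{t(\fp,f)}{f\,N\fp^{fs}},
\]
where $t(\fp,f)$ is the number of solutions of $mZ=P_0$ on the reduction of $E$ over the field with $u=N\fp^f$ elements. By the Weil pairing,
\[
t(\fp,f)\leq\#E(\FF_u)[m]\leq m\gcd(m,u-1).
\]
Each $u$ arises from at most $[k:\Q]$ pairs $(\fp,f)$. At $s=1+\eta$ the sum is therefore
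\[
\ll m\sum_{d\mid m}d\sum_{j\geq1}(dj)^{-1-\eta}\ll\eta^{-1}m\log m.\qedhere
\]
\end{proof}

\subsection{The ray class of a denominator}
Let $G_0$ be the quotient of the id\`ele class group of $F$ by the $\ell$-th powers, the archimedean components, and the local units at the places not above $\ell$. It is a finite $\FF_\ell$-vector space. By class field theory, $F$ has more independent $\Z_\ell$-extensions than complex places. Hence $\dim G_0\geq(m^2-m)/2$.

Let $S_0$ be the set of places $v$ of $F$ lying above some $w\in S$ and satisfying $F_v=k_w$. Let $G$ be the quotient of $G_0$ by the images of the id\`eles of $k$ and of the groups $F_v^\times$ for $v\in S_0$.

These images have bounded order. Indeed, the id\`eles of $k$ map through the fixed finite group defined for $k$ as $G_0$ is for $F$. The places of $S_0$ above $w$ correspond to $k_w$-rational points of $[m]^{-1}(P_0)$, of which there are at most $\#E(k_w)_{\mathrm{tors}}$. So, for $m$ large,
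\begin{equation}\label{eq:G}
\#G\geq2^{m^2/3}.
\end{equation}

An ideal $\fa$ of $F$ prime to $S$ has a class $[\fa]\in G$. For $Q\in Q_0+E(k)$, put
\[
\phi(Q)=\sum_{v\nmid S}i_v(Q)[v]\in G,
\]
the sum being over the finite places not above $S$.

\begin{lemma}\label{lem:reciprocity}
The function $\phi$ takes $O(1)$ values.
\end{lemma}

\begin{proof}
For $w\in S$ and $B$ large, the origin and the points of $E(\bar k_w)$ with $|x|_w>B$ form a Galois stable subgroup $U_w(B)$. It is torsion free, by the theory of the formal logarithm. Fix one such $B=B_w$, independently of $m$.

Let $v\mid w$ and $Q\in Q_0+E(k)$. Suppose that $Q$ lies in $U_w(B_w)$ under the embedding given by $v$. Its conjugates over $k_w$ differ from it by torsion points of $U_w(B_w)$, so they all equal $Q$, and $v\in S_0$. Hence $|x(Q)|_v\leq B_w$ for $v\notin S_0$, where $|\cdot|_v$ extends $|\cdot|_w$.

Let $\Lambda$ be the group of points of $E(k)$ that lie in $U_w(B_w|\ell|_w^{-3})$ for every $w\in S$. It has finite index and does not depend on $m$. For nonzero $T\in\Lambda$, put
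\[
\alpha=1-\frac{x(Q)}{x(T)}\in F^\times .
\]
At each $v\notin S_0$ above $S$ we have $|\alpha-1|_v<|\ell|_v^3$, so $\alpha$ is an $\ell$-th power in $F_v$ by Hensel's Lemma. Thus all components of the principal id\`ele $\alpha$ above $S$ and at infinity vanish in $G$, and
\[
\sum_{v\nmid S}v(\alpha)[v]=0 .
\]

At the places $v\nmid S$ the reduction is good, and the parallelogram law for local heights reads
\[
v(\alpha)=i_v(Q+T)+i_v(Q-T)-2i_v(Q)-\bigl(2i_v(T)+v(x(T))\bigr).
\]
The terms in brackets are the valuations of an ideal of $k$, whose class in $G$ is zero. Therefore
\[
\phi(Q+T)+\phi(Q-T)=2\phi(Q).
\]
It follows that $j\mapsto\phi(Q+jT)$ is an arithmetic progression in an $\FF_\ell$-vector space, so $\phi(Q+\ell T)=\phi(Q)$. Hence $\phi$ takes at most $[E(k):\ell\Lambda]$ values.
\end{proof}

\subsection{Counting ideals}

\begin{lemma}\label{lem:ideals}
Let $M(X)$ be the number of distinct ideals $\fr(P)$ of norm at most $X$, for $P\in E(k)\setminus qE(k)$. Then $M(X)$ satisfies the bounds of Proposition~\ref{prop:denom}.
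\end{lemma}

\begin{proof}
We shall choose $m$ with $(\log X)^{8/9}\leq m^2\ll\log X$. There are $(\log X)^{O(1)}$ classes modulo $mE(k)$, so it suffices to treat one class $P_0+mE(k)$.

For $P=mQ$ in this class and $1\leq j<\ell$, let $\fa_j$ be the product of the primes $v\nmid S$ of $F$ with $i_v(Q)\equiv j\pmod\ell$. By Lemma~\ref{lem:field}(2),
\[
N_{F/k}(\fa_1\cdots\fa_{\ell-1})=\fr(P),\qquad\sum_jj[\fa_j]=\phi(Q).
\]
By Lemma~\ref{lem:reciprocity}, it is enough to bound, for each $\gamma\in G$, the number $M_\gamma$ of tuples of ideals prime to $S$ with $\prod_jN\fa_j\leq X$ and $\sum_jj[\fa_j]=\gamma$.

The function $u\mapsto\frac1{2\pi i}\int_{(2)}u^{-s}e^{s^2}\frac{ds}s$ is positive and decreasing, and equals $\frac12$ at $u=1$. Orthogonality of characters gives
\[
M_\gamma\leq\frac2{\#G}\sum_{\chi\in\widehat G}|I(\chi)|,\qquad
I(\chi)=\frac1{2\pi i}\int_{(2)}\prod_{j=1}^{\ell-1}L_S(s,\chi^j)\,X^se^{s^2}\frac{ds}s .
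\]
For the trivial character, integrate on $\re s=1+m^{-1/2}$. By Lemma~\ref{lem:field}(3) and the lower bound on $m$,
\[
I(1)\ll X\exp\bigl(m^{-1/2}\log X+O(m^{3/2}\log m)\bigr)\leq X\exp\bigl(O(m^{7/4})\bigr).
\]
Together with \eqref{eq:G}, this gives
\begin{equation}\label{eq:M}
M_\gamma\ll X2^{-m^2/4}+\max_{\chi\neq1}|I(\chi)|.
\end{equation}

Let $\chi\neq1$. Each $\chi^j$ is then a nontrivial Hecke character of conductor dividing $\ell^3$, and its $L$-function is entire. We use Rademacher's convexity bound \cite[Theorem~5]{Rad}. For a nontrivial primitive character of conductor $\mathfrak f$, it gives
\[
|L(s,\chi)|\leq\bigl(|\Delta_F|\,N\mathfrak f\,(3+|t|)^{[F:\Q]}\bigr)^{O(1)}
\qquad(\re s\geq\tfrac12,\ t=\operatorname{Im}s),
\]
with an absolute implied constant. There are $O(m^2)$ omitted Euler factors, each changing the bound by a factor of at most $2$. By Lemma~\ref{lem:field}(1),
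\begin{equation}\label{eq:convex}
\log|L_S(s,\chi)|\leq O\bigl(m^2\log(m(3+|t|))\bigr)\qquad(\re s\geq\tfrac12).
\end{equation}

Moving the contour to $\re s=\frac12$ gives $I(\chi)\ll X^{1/2}\exp(O(m^2\log m))$. Take $m$ to be the largest power of $q$ with $m^2\leq c_1\log X/\log\log X$. If $c_1$ is small, then $I(\chi)\ll X^{3/4}$, and \eqref{eq:M} gives the first bound.

Now assume that there are no zeros in $\re s>\beta$, so that $\log L_S(s,\chi)$ is holomorphic there. Let $\eps>0$ be small, and consider discs centred at $2+it$. On the disc of radius $\frac12$, Lemma~\ref{lem:field}(3) gives $|\log L_S|\ll m\log m$. On the disc of radius $2-\beta-\eps/2$, the Borel--Carath\'eodory Theorem and \eqref{eq:convex} give $|\log L_S|\ll_\eps m^2\log(m(3+|t|))$. By Hadamard's three circles theorem, there is $\lambda=\lambda(\eps)\in(0,1)$ such that
\[
|\log L_S(\beta+\eps+it,\chi)|\ll_\eps m^{2-\lambda}\log(m(3+|t|)).
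\]

Moving the contour to $\re s=\beta+\eps$ gives $I(\chi)\ll X^{\beta+\eps}\exp(O_\eps(m^{2-\lambda}\log m))$. Take $m$ to be the least power of $q$ with $m^2\geq6\log X$. The first term of \eqref{eq:M} is then at most $1$, and the second is $O_\eps(X^{\beta+2\eps})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:denom}]
We may ignore the torsion points. Write $P=q^jP_0$ with $P_0\in E(k)\setminus qE(k)$. If $\fp\notin S$ and $i_\fp(P')>0$, then $i_\fp(qP')=i_\fp(P')$. So $\fr(q^iP_0)$ divides $\fr(P)$ for $0\leq i\leq j$.

Suppose that $\omega(\fr(P))\leq K$. By Lemma~\ref{lem:mult}, we have $j<c_0^{1+K}$, and $\fr(P_0)$ determines $P_0$ up to $c_0^{1+K}$ choices. These points therefore number at most $c_0^{2+2K}M(X)$. The remaining points number at most
\[
\sum_{N\fr\leq X}c_0^{1+\omega(\fr)}2^{\omega(\fr)-K}\ll2^{-K}X(\log X)^{O(1)}.
\]

For the first bound, take $K=c_2\log X/\log\log X$ with $c_2$ small, and apply Lemma~\ref{lem:ideals}. For the second, take $c_2$ so large that every ideal of norm at most $X$ has $\omega(\fr)\leq K$. There are then no remaining points, and $c_0^{2+2K}=X^{o(1)}$.
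\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}
Since $g\geq2$, the cover is ramified, and $a\geq1$. If $a=1$, then above each branch point there is a single ramified point, of index $2$, so $B_\psi\neq\varnothing$.

Choose $b$ and $\ell$ attaining the maximum in the definition of $a$, and put $k=\Q(b)$. Take $S$ to consist of the places above a large finite set of rational primes. For $R\in E(\Q)$ off the branch locus, put $P=R-b\in E(k)$.

Let $\fp\mid\fr(P)$ lie above $p$. By Lemma~\ref{lem:tame}, $R$ meets only one conjugate of $b$ at a given place above $p$. So $\fp$ is the only prime factor of $\fr(P)$ above $p$, it has norm $p$, and $i_p(R,b)=i_\fp(P)$. This number is prime to $\ell$, so $\gcd(e,i_p(R,b))\leq e^{(\ell)}$ for every $e$. Lemma~\ref{lem:tame} now gives $v_p(\Delta_R)\geq a$. Hence
\[
N\fr(R-b)\leq|\Delta_R|^{1/a},
\]
and both bounds follow from Proposition~\ref{prop:denom}. Finally, if $g>n^2+1$, then Lemma~\ref{lem:ST} gives $\#\cD_{C,n}(X)\leq\#\cF_{C,n}(X)\leq N_\psi(X)+O(1)$.\qed

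\section{Bielliptic modular curves}\label{sec:modular}

\begin{proof}[Proof of Corollary~\ref{cor:X0}]
None of the nine curves is hyperelliptic \cite{Ogg}, so all their quadratic points are rigid. In each case $X_0^+(N)$ is an elliptic curve of rank $1$; see \cite[Section~5]{MT}. Since $X_0(N)(\Q)$ is finite, all but finitely many fibres above $X_0^+(N)(\Q)$ are quadratic points.

Conversely, all but finitely many quadratic points are such fibres. This is due to Box \cite{Box} for $N\leq65$, and to Najman and Vukorepa \cite{NV} for the other levels. Theorem~\ref{thm:main}(1) therefore applies with $\rho=1$.
\end{proof}

\begin{remark}
The same description of the quadratic points shows that the bounds of Theorem~\ref{thm:classical} hold for these nine counts, independently of Theorem~\ref{thm:vojta}. The curve $X_0(37)$ is also a double cover of an elliptic curve of rank $1$, but it is hyperelliptic and so falls under Theorem~\ref{thm:main}(2).
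\end{remark}

\end{document}
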